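\documentclass[a4paper]{revtex4}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\omm}{\Omega_{0m}}

\begin{document}
\title{Light mass galileon with an arbitrary potential:\\
allowed expansion histories and a sharp bound on phantom behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic galileon with a canonical kinetic term and an arbitrary non-negative potential. On the branch where the galileon term carries positive energy, every solution obeys an inequality $\A(z)<1$, where $\A$ is an explicit integral of the Statefinder $S_2$. The inequality is also sufficient. Any history with $w\le0$ that satisfies it, and in which $w$ does not decrease while $w>-1$, is produced by a solution free of ghost and gradient instabilities. A stable crossing of $w=-1$ is therefore possible, but its size is limited, and we obtain a nearly optimal lower bound on the $Om$ diagnostic. For convex potentials we prove that a thawing field never becomes phantom, and we give conditions under which $Om$ has negative slope for every value of the coupling. No stable solution with a non-negative potential, on any branch, reproduces the central DESI DR2 $w_0w_a$ histories.
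\end{abstract}

\keywords{dark energy theory, modified gravity}
\maketitle

\section{Introduction}
\label{intro}
The accelerated expansion of the Universe is well established, but it is not known whether the dark energy that drives it evolves. The DESI baryon acoustic oscillation data, combined with CMB and supernova data, favour an equation of state $w$ that was below $-1$ in the past and is above $-1$ today \cite{desi}. Quintessence cannot behave in this way. The cubic galileon interaction $(\partial\phi)^2\Box\phi$ \cite{nicolis} is a natural alternative, since it can cross $w=-1$ without ghost or gradient instabilities \cite{kgb}.

The light mass galileon adds this interaction to a canonical field with a potential \cite{hossain,ali}. Myrzakulov and Shahalam \cite{ms} integrated its equations numerically for $V\sim\phi,\ \phi^2,\ e^{\phi},\ \phi^{-2},\ \phi^{-1}$. They compared these five models through the Statefinder hierarchy, found $w>-1$ and an $Om$ diagnostic with negative slope, and fitted the initial slope of the potential to data. The phase space for further potentials was examined in Ref.~\cite{shahalam}.

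Recent galileon models that follow the DESI trend change the kinetic sector. Tsujikawa \cite{tsujikawa} and Wolf {\it et al.} \cite{wolf,status} combine a potential with a kinetic term of negative sign, while Refs.~\cite{naidoo,hallam} let the couplings depend on the field. The work closest to ours is that of Ponomarenko \cite{pono}, who argues from sign estimates and a numerical scan that a thawing field with a canonical kinetic term cannot cross $w=-1$ stably. To our knowledge, it has not been determined which expansion histories the canonical model can produce when its potential is left free.

In this paper we answer that question with one inequality, Eq.~(\ref{main}), which contains neither the potential nor the coupling. It is necessary on the branch where the galileon term carries positive energy. It is also sufficient within a class of histories that includes those favoured by DESI. Stable crossings turn out to exist, so the obstruction proposed in Ref.~\cite{pono} does not hold for general potentials, and the inequality gives the exact limit on their size. Two of the methods are borrowed. Building a galileon model from a prescribed history is familiar from Refs.~\cite{shirai,ijjas,banerjee}, and integrating a stability condition along a solution is the method of the no-go theorems for bounces \cite{libanov,kobayashi}.

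Section~\ref{eom} contains the equations of motion and the stability conditions. In section~\ref{state} we find the allowed histories, and the signs of the first two Statefinders for convex potentials. Section~\ref{Om} treats the $Om$ diagnostic, and section~\ref{obs} compares the bounds with published fits to the data. All results are analytic.

\section{Equations of motion}
\label{eom}
In units $M_{\rm pl}=1$, the action of Ref.~\cite{ms} is
\begin{equation}
S=\int d^4x\sqrt{-g}\Bigl[\frac R2-\frac12(\nabla\phi)^2\bigl(1-b\,\Box\phi\bigr)-V(\phi)\Bigr]+\mathcal S_m ,
\label{action}
\end{equation}
where $b=-\beta/M^3$ in the notation used there, and $V$ is smooth. The reflection $\phi\to-\phi$ reverses the sign of $b$, so we take $b>0$. We consider an expanding flat FRW Universe containing dust, with $\rho_m\propto a^{-3}$ and $a=1$ today. Let $\rho$ and $p=w\rho$ be the density and pressure of the field, and put
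\begin{equation}
\sigma=\rho+p,\qquad P=b\dot\phi^3,\qquad \epsilon=6bH\dot\phi,\qquad J=\dot\phi\Bigl(1+\frac\epsilon2\Bigr).
\end{equation}
The equations of motion are
\begin{gather}
3H^2=\rho_m+\rho,\qquad -2\dot H=\rho_m+\sigma,\label{fried}\\
\rho=\tfrac12\dot\phi^2+3HP+V,\qquad \sigma=\dot\phi^2+3HP-\tfrac13\dot P,\label{rho}\\
\dot J+3HJ+V_{,\phi}=0.\label{field}
\end{gather}
Differentiating $\rho$ gives $\dot\rho+3H\sigma=\dot\phi\,(\dot J+3HJ+V_{,\phi})$. Thus $\dot\rho=-3H\sigma$, and Eq.~(\ref{field}) follows from the other equations wherever $\dot\phi\ne0$. We shall use the expression for $\sigma$ as an evolution equation for $P$,
\begin{equation}
\dot P=9HP+3\dot\phi^2-3\sigma ,
\label{Pdot}
\end{equation}
in which the potential does not appear.

A prime denotes $d/d\ln a$. With $h=-\dot H/H^2=\frac32(1+w\Omega_\phi)$ and $\delta=\ddot\phi/(H\dot\phi)$ we have
\begin{equation}
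HP=\tfrac16\epsilon\dot\phi^2,\qquad \sigma=\dot\phi^2+HP(3-\delta),\qquad \epsilon'=\epsilon(\delta-h).
\label{kin}
\end{equation}
We call $\epsilon>0$, or equivalently $P>0$, the \emph{positive branch}. This is the branch studied in Ref.~\cite{hossain}. If $V_{,\phi}\le0$, a solution that starts on it stays on it, because $a^3J$ cannot decrease. On this branch we define
\begin{equation}
u=-\frac{V_{,\phi}}{HJ},\qquad \theta=\frac{\epsilon}{2(1+\epsilon)}\in\bigl(0,\tfrac12\bigr),
\end{equation}
so that $3(1-2\theta)HP=\theta\dot\phi^2$. Equation~(\ref{field}) reads $J'/J=u-3$, which is the same as
\begin{equation}
\delta=(1-\theta)(u-3)+\theta h .
\label{delta}
\end{equation}

Scalar perturbations have a kinetic coefficient proportional to $D$ and a squared sound speed $C/D$, where
\begin{align}
D&=\dot\phi^2+6HP+\tfrac32P^2,\label{D}\\
C&=\dot P+HP-\tfrac12P^2+\sigma\label{C1}\\
 &=3\dot\phi^2+10HP-\tfrac12P^2-2\sigma\label{C2}\\
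 &=\dot\phi^2+HP(4+2\delta)-\tfrac12P^2.\label{C3}
\end{align}
Equations~(\ref{D}) and (\ref{C1}) are standard \cite{kgb}; they are Eqs.~(3.7) and (3.8) of Ref.~\cite{tsujikawa} with $a_1=1$, $x_2=0$ and $x_3=P/H$. The other two forms of $C$ follow from Eqs.~(\ref{Pdot}) and (\ref{kin}). We call a solution \emph{stable} if $D\ge0$ and $C\ge0$.

We need two facts about stability. First take a solution on the positive branch with $V\ge0$ and $V_{,\phi}\le0$. Then $D>0$, $u\ge0$, and $P\le H$ by the Friedmann equation. If $\sigma\le0$, Eq.~(\ref{C2}) gives $C>0$, and $h\le3/2$. If $\sigma>0$, then $h>0$ and Eq.~(\ref{delta}) gives $\delta\ge-3(1-\theta)$. Equation~(\ref{C3}) then yields
\begin{equation}
C\ge\dot\phi^2+HP\bigl(6\theta-\tfrac52\bigr)=(1-\theta)\dot\phi^2+\tfrac12HP>0 ,
\end{equation}
and $\sigma\le\dot\phi^2+6HP\le2\rho$ gives $h\le3$. We have shown the following.

\medskip\noindent
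{\bf Lemma 1.} {\it On the positive branch, $V\ge0$ and $V_{,\phi}\le0$ imply $D>0$, $C>0$ and $h\le3$.}
\medskip

Next take any stable solution, on an interval where $\rho\ge0$, $\sigma\le0$ and $h\ge1$. Suppose that $\epsilon\le-2$ at some instant. Then $P<0$ and $\dot\phi^2\le3H|P|$, so $D\ge0$ requires $|P|\ge2H$. Equation~(\ref{C2}) now gives $2\sigma\le-H|P|-P^2/2\le-4H^2$. Since $\rho_m\le3H^2$, this implies $h\le1/2$, a contradiction. Hence $\epsilon>-2$ throughout.

Where $\epsilon<0$, the condition $\sigma\le0$ means $\epsilon\delta\ge6+3\epsilon$, and therefore
\begin{equation}
\epsilon'\ge6+(3-h)\epsilon\ge2(\epsilon+3)>0 .
\end{equation}
If $\epsilon$ is negative at the end of the interval, it was thus negative all along. In that case $\epsilon+3$ grew at least as fast as $a^2$ while staying between 1 and 3, which limits the length of the interval.

\medskip\noindent
{\bf Lemma 2.} {\it If a stable solution has $\rho\ge0$, $\sigma\le0$ and $\ddot a\le0$ while $a$ grows by a factor $\sqrt3$, then $P\ge0$ at the end of that period, whatever the potential and the initial conditions.}

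\section{The Statefinder hierarchy and allowed expansion histories}
\label{state}
The Statefinders $S_n$ are combinations of $\Omega_m$ and derivatives of $a(t)$ that equal one in $\Lambda$CDM \cite{arab}. The first two are
\begin{equation}
S_2=\frac{\ddot a}{aH^2}+\frac32\Omega_m=1-\frac{\sigma}{2H^2},\qquad
S_3=\frac{\dddot a}{aH^3}=1-\frac{\sigma'+3\sigma}{2H^2}.
\label{Sn}
\end{equation}
The whole hierarchy is fixed by the \emph{expansion history}. By this we mean $H_0$, $\omm\in(0,1)$, and a smooth positive function $f(z)=\rho/\rho_0$ on a finite interval $0\le z\le z_i$. We write
\begin{equation}
E^2=\frac{H^2}{H_0^2}=\omm(1+z)^3+(1-\omm)f,\qquad W=\frac{(1+z)^9}{E},
\end{equation}
so that $W'=-(9-h)W$, and we define
\begin{equation}
\A(z)=-3\int_0^zW\,\frac{df}{d\tilde z}\,d\tilde z
=-9\int_0^z\frac{(1+w)f}{E}(1+\tilde z)^8d\tilde z
=\frac{6}{1-\omm}\int_0^z(S_2-1)E\,(1+\tilde z)^8d\tilde z .
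\label{A}
\end{equation}
This function vanishes for $\Lambda$CDM. Phantom epochs contribute to it positively.

Equation~(\ref{Pdot}) can be written as $d(a^{-9}P)/dt=3a^{-9}\dot\phi^2+W\dot\rho/H_0$. We integrate it from redshift $z$ to the present and eliminate $P_0$ with Eq.~(\ref{rho}). This gives the exact sum rule
\begin{equation}
\rho_0\bigl[1-\A(z)\bigr]=V(\phi_0)+\tfrac12\dot\phi_0^2+3H_0(1+z)^9P(z)+9H_0\int_{t(z)}^{t_0}\frac{\dot\phi^2}{a^9}\,dt .
\label{sum}
\end{equation}
If $V(\phi_0)\ge0$ and $P(z)\ge0$, no term on the right is negative. The first two cannot both vanish, since $\rho_0>0$. Hence $\A(z)<1$.

We now prove the converse. We say that a history is of \emph{thawing type} if $w\le0$ everywhere and $w'\ge0$ wherever $w>-1$. Nothing is assumed about its phantom part. The class contains every history $w=w_0+w_a(1-a)$ with $w_0\le0$ and $w_a\le0$. Because $w\le0$, such a history obeys
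\begin{equation}
\tfrac32(1+w)\le h\le\tfrac32 .
\label{hrange}
\end{equation}
Take a history of thawing type with $\A<1$ on $[0,z_i]$. Choose a number $r_0<1$ larger than both $4/5$ and $\max\A$, and set
\begin{equation}
r=\frac{r_0-\A}{Wf}>0,\qquad \bar P=\frac{r\rho}{3H},\qquad \bar V=(1-r)\rho .
\end{equation}
Since $\A'=9(1+w)Wf$, these functions satisfy
\begin{equation}
r'=\bigl[9-h+3(1+w)\bigr]r-9(1+w),\qquad \dot{\bar P}=9H\bar P-3\sigma .
\label{req}
\end{equation}
We claim that $\frac45(1+w)<r<1$ throughout. Both inequalities hold today. If $r$ equalled 1 in the past, we would have $r'\le0$ at the last such instant, whereas Eq.~(\ref{req}) gives $r'=9-h-6(1+w)\ge3/2$. If $r-\frac45(1+w)$ vanished in the past, its derivative would be non-negative at the last such instant. But there $w>-1$, so $w'\ge0$, and Eqs.~(\ref{hrange}) and (\ref{req}) give
\begin{equation}
\bigl[r-\tfrac45(1+w)\bigr]'\le(1+w)\Bigl[\tfrac45\bigl(9+\tfrac32(1+w)\bigr)-9\Bigr]\le-\tfrac35(1+w)<0 .
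\end{equation}
This proves the claim. Using $9-h\ge15/2$, we obtain
\begin{equation}
\bar V>0,\qquad \bar V'=\rho\bigl[6(1+w)-(9-h)r\bigr]<0 .
\label{Vbar}
\end{equation}

With $H$ and $\sigma$ given by the history, we next solve
\begin{equation}
\dot P=9HP-3\sigma+3b^{-2/3}P^{2/3},\qquad P(t_0)=\bar P(t_0).
\label{recon}
\end{equation}
The time interval is compact and $\bar P$ is bounded away from zero on it, so the right hand side is smooth near $\bar P$. By continuous dependence on the parameter $b^{-2/3}$, the solution exists on the whole interval for all large $b$. As $b\to\infty$ it converges uniformly to $\bar P$, together with its first derivative. Define
\begin{equation}
\dot\phi=(P/b)^{1/3},\qquad V=\rho-3HP-\tfrac12b^{-2/3}P^{2/3}.
\end{equation}
Since $\dot\phi>0$, this determines $V$ as a smooth function of $\phi$. Also $V\to\bar V$ and $V'\to\bar V'$ uniformly, so for large $b$ the potential is positive and decreasing by Eq.~(\ref{Vbar}). It can be continued with these properties beyond the range of $\phi$ that is traversed. Equations~(\ref{fried}) and (\ref{rho}) hold by construction, and they imply Eq.~(\ref{field}). Lemma~1 shows that the solution is stable. We arrive at our main result.

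\medskip\noindent
{\bf Result 1.} {\it For any coupling and any potential with $V(\phi_0)\ge0$, the expansion history satisfies
\begin{equation}
\A(z)=\frac{6}{1-\omm}\int_0^z(S_2-1)\,\frac{H}{H_0}\,(1+\tilde z)^8\,d\tilde z<1
\label{main}
\end{equation}
at every redshift where $P\ge0$. Conversely, let a history of thawing type satisfy (\ref{main}) on $[0,z_i]$. Then for every sufficiently large $b$ it is produced exactly by a solution on the positive branch, with a positive decreasing potential, $D>0$ and $C>0$.}
\medskip

As an example, take a smooth history with $|1+w|\le0.1$, in which $w=-1$ for $z\ge0.3$, $w<-1$ for $0.1<z<0.3$, and $w$ increases with time for $z<0.1$. Here $E^2\ge f$ and $f\le1.1^{0.3}$, so $f/E<1.015$ and
\begin{equation}
\A\le0.1\times1.015\times(1.3^9-1.1^9)<0.84 .
\end{equation}
A canonical galileon rolling down a positive potential can therefore start at $w=-1$, reach $w=-1.1$ and cross to $w=-0.9$ with no instability. By Eq.~(\ref{kin}) it has $\delta\ge3+6/\epsilon$, and hence $\ddot\phi>0$, in the phantom phase and at the crossing. The case distinction of Ref.~\cite{pono} omits this possibility, in which the $\ddot\phi$ term makes $\sigma$ negative.

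Result 1 also limits what the Statefinder hierarchy can measure. Each allowed history of thawing type comes from a family of models labelled by $b$ and $r_0$, all with the same $S_n(z)$ for every $n$. The hierarchy can separate a fixed list of potentials, as in Ref.~\cite{ms}, but it cannot determine the potential and the coupling together.

We now specialise to convex potentials, $V\ge0$, $V_{,\phi}<0$, $V_{,\phi\phi}\ge0$. These include the five potentials of Ref.~\cite{ms}, oriented so that the field rolls towards larger $\phi$. By a \emph{thawing solution} we mean a solution on the positive branch that is frozen at early times: $\phi\to\phi_i$, $a^3J\to0$ and $\Omega_m\to1$ as $a\to0$. Integrating Eq.~(\ref{field}) with $H\propto a^{-3/2}$ gives $u\to9/2$. The variable $u$ is the galileon analogue of the ratio of slope to friction used for quintessence \cite{cahn}. It obeys
\begin{equation}
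u'=u(3+h-u)-\mu,\qquad \mu=\frac{V_{,\phi\phi}}{H^2(1+\epsilon/2)}\ge0 .
\label{ueq}
\end{equation}
Lemma 1 gives $h\le3$, so $u'\le u(6-u)$ and $u$ never exceeds 6. Equation~(\ref{delta}) then gives $\delta\le3$, and hence $\sigma\ge\dot\phi^2>0$.

To find the sign of $S_3$, suppose in addition that up to the present
\begin{equation}
w\le0,\qquad V_{,\phi\phi}\le2V,\qquad \Omega_m\ge\tfrac14 .
\label{light}
\end{equation}
Then $\frac32\Omega_m\le h\le\frac32$, so $u'\le u(\frac92-u)$ and $u\le9/2$. For a lower bound, put $L=\frac12+4\Omega_m$ and $Z=u-L$. Since $\Omega_m'=-\Omega_m(3-2h)$,
\begin{equation}
Z'=(3+h-u-L)Z+Y-\mu,\qquad Y=L(3+h-L)+4\Omega_m(3-2h).
\end{equation}
The function $Y$ is linear in $h$. At the two ends of the range of $h$ it equals $(1-\Omega_m)(\frac54+22\Omega_m)$ and $(1-\Omega_m)(2+16\Omega_m)$. Both are at least $6(1-\Omega_m)$, whereas $\mu\le2V/H^2<6(1-\Omega_m)$. Thus $Y-\mu>0$, and $Z$ can cross zero only upwards.

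If $Z\le0$ at some time, then $Z<0$ at all earlier times. For small $a$ the coefficient $3+h-u-L$ is negative, so $Z$ would be negative and increasing there. This contradicts $Z\to0$ as $a\to0$. Hence $u>L$, and
\begin{equation}
\tfrac32<u\le\tfrac92,\qquad \delta\le\tfrac32 .
\label{urange}
\end{equation}

Let $d=3+h-u$, so that $\delta=u-3+\theta d$ and $h-\delta=(1-\theta)d$. Differentiating $\theta$, $h$, $\delta$ and $\sigma$ gives
\begin{gather}
\theta'=-\theta(1-\theta)(1-2\theta)d,\qquad h'=1-S_3-h(3-2h),\qquad
\delta'=(1-\theta)(ud-\mu)+\theta h'+\theta'd,\\
2H^2(1-S_3)=\dot\phi^2(3+2\delta)+HP\bigl[(3-\delta)(3+3\delta-h)-\delta'\bigr].
\end{gather}
We multiply the last equation by $\theta/(HP)=3(1-2\theta)/\dot\phi^2$ and substitute for $\delta'$. With the identities $3+2\delta=2u-3+2\theta d$ and
\[
(3-\delta)(3+3\delta-h)-(1-\theta)ud=(3-\delta)(3+2\delta)-(1-\theta)d\,(6-\theta d),
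\]
it becomes
\begin{equation}
\Bigl(\frac{2\theta H}{P}+\theta^2\Bigr)(1-S_3)=(2u-3)(3-3\theta-\theta\delta)-2\theta^2d\,\delta
+\theta^2\bigl[2(1-\theta)^2d^2+h(3-2h)\bigr]+\theta(1-\theta)\mu .
\label{S3}
\end{equation}
By Eq.~(\ref{urange}) the first term on the right exceeds $\frac34(2u-3)>0$, and the last two terms are non-negative. The second term is negative only if $d$ and $\delta$ are both positive, because $d<0$ implies $\delta>h>0$. In that case $d<3$ and $\delta\le(u-3+h)/2\le(2u-3)/4$, so $2\theta^2d\,\delta\le\frac38(2u-3)$. The right hand side is therefore positive.

\medskip\noindent
{\bf Result 2.} {\it For every $b>0$, a thawing solution in a non-negative, decreasing, convex potential is stable and has $w>-1$ and $S_2<1$ at all times. Under the conditions (\ref{light}) it also has $S_3<1$ up to the present.}
\medskip

For the five potentials of Ref.~\cite{ms}, $V_{,\phi\phi}/V=\Gamma\lambda^2$ with $\lambda=-V_{,\phi}/V$ and $\Gamma=0,\frac12,1,\frac32,2$. When $\Gamma\ge1$, $\lambda$ does not increase, so $V_{,\phi\phi}\le2V$ holds for the initial slopes $\lambda_i\le1$ plotted there. It always holds for the linear potential, and it holds for the quadratic one as long as $\lambda\le2$. Result 2 also shows that, for constant coupling on the positive branch, the absence of crossing reported in Ref.~\cite{pono} is correct if the potential is convex.

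\section{$Om$ diagnostic}
\label{Om}
The $Om$ diagnostic \cite{om} is
\begin{equation}
Om(z)=\frac{E^2-1}{(1+z)^3-1}=\omm+(1-\omm)\frac{f-1}{(1+z)^3-1}.
\end{equation}
It is the slope of a chord of the graph of $E^2$ against $(1+z)^3$. The tangent to this graph has slope $\omm+a^3\sigma/(3H_0^2)$. By Eq.~(\ref{Sn}), $S_2<1$ makes this slope larger than $\omm$. Likewise $S_3<1$ makes it increase with time, so that the graph is strictly concave. Result 2 therefore gives $Om>\omm$ for thawing solutions in convex potentials, and a strictly decreasing $Om(z)$ under the conditions (\ref{light}). This establishes, for a whole class of potentials and every $b>0$, the negative slope found numerically in Ref.~\cite{ms}.

For a general potential $Om$ can fall below $\omm$, and we now find by how much. The density $\rho$ need not decrease with time, but a modified density does. Consider a stable solution on any branch, with $V(\phi_0)\ge0$ and $-9/5\le h\le9$. Every realistic history lies well inside this range of $h$. Define
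\begin{equation}
\tilde\rho=\rho-HU,\qquad
U=\begin{cases}P,&P\ge0,\\[2pt] \frac52P,&P<0.\end{cases}
\end{equation}
Since $\dot P$ vanishes wherever $P$ does, $U$ is continuously differentiable, and $\tilde\rho'=-3\sigma+hHU-\dot U$. Where $P\ge0$, Eq.~(\ref{Pdot}) gives
\begin{equation}
\tilde\rho'=-3\dot\phi^2-(9-h)HP .
\end{equation}
Where $P<0$, we insert $D\ge0$ in Eq.~(\ref{Pdot}) and $C\ge0$ in Eq.~(\ref{C1}) to get
\begin{equation}
\dot P\ge9H|P|-\tfrac92P^2-3\sigma,\qquad \dot P\ge H|P|+\tfrac12P^2-\sigma .
\end{equation}
Adding these with weights $1/4$ and $9/4$ cancels $P^2$ and leaves $\dot U\ge\frac95H|U|-3\sigma$. Hence $\tilde\rho'\le-(h+\frac95)H|U|$ there. On both branches we therefore have
\begin{equation}
\tilde\rho'\le0,\qquad \tilde\rho'\le-(9-h)(\rho-\tilde\rho).
\label{mono}
\end{equation}
For $P<0$ the second inequality follows from the first, since then $\tilde\rho>\rho$. Finally $\tilde\rho_0\ge\frac23\rho_0$, because $V(\phi_0)\ge0$ implies $3H_0P_0\le\rho_0$.

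Fix a redshift $z_*\ge0$, and let $\rho_*=f_*\rho_0$ be the minimum of $\rho$ on $[0,z_*]$. On that interval Eq.~(\ref{mono}) gives
\begin{equation}
\bigl[W(\rho_*-\tilde\rho)\bigr]'\ge(9-h)W(\rho-\rho_*)\ge0 .
\end{equation}
Since $W=1$ today, it follows that $W(z_*)[\rho_*-\tilde\rho(z_*)]\le\rho_*-\frac23\rho_0\le\frac13\rho_*$. At any $z\ge z_*$ where $P\ge0$ we also have $\rho(z)\ge\tilde\rho(z)\ge\tilde\rho(z_*)$. This proves the following bound.

\medskip\noindent
{\bf Result 3.} {\it For a stable solution with $V(\phi_0)\ge0$ and $-9/5\le h\le9$, at every $z\ge z_*$ where $P\ge0$,
\begin{equation}
f(z)\ge f_*\,(1-\Delta),\qquad \Delta=\frac{E(z_*)}{3(1+z_*)^9}.
\label{floor}
\end{equation}
In particular, if $Om\ge\omm$ for $0<z\le z_*$, then at those higher redshifts
\begin{equation}
Om(z)\ge\omm-\frac{(1-\omm)\,\Delta}{(1+z)^3-1}.
\end{equation}}

Taking $z_*=0$ shows that, on the positive branch, the present dark energy density is at most $3/2$ times any earlier value. The bound tightens quickly with $z_*$. For a history close to $\Lambda$CDM with $\omm=0.3$, $\Delta$ is about $1.1\%$ at $z_*=0.5$ and about $0.11\%$ at $z_*=1$.

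The constant $\Delta$ is nearly optimal. Let $f=1$ on $[0,z_*]$, let it fall smoothly to $1-\Delta(1-\Delta)$ on $[z_*,z_*+\eta]$, and keep it constant beyond. This history has $w\le-1$, so it is of thawing type. During the fall $E^2\ge E^2(z_*)(1-\Delta)$, and hence
\begin{equation}
\A\le\sqrt{1-\Delta}\,\Bigl(1+\frac{\eta}{1+z_*}\Bigr)^9<1
\end{equation}
for small $\eta$. By Result 1 a stable solution produces this history. The largest possible deficit therefore lies between $\Delta-\Delta^2$ and $\Delta$.

\section{Observational constraints}
\label{obs}
The bounds involve only $H(z)$ and $\omm$, so they can be applied to any published reconstruction of the expansion history. We use the central values of four fits of $w=w_0+w_a(1-a)$ to DESI DR2, CMB and supernova data \cite{desi,status}, listed in Table~\ref{tab}. For this form
\begin{equation}
f(z)=(1+z)^{3(1+w_0+w_a)}\exp\Bigl(-\frac{3w_az}{1+z}\Bigr).
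\label{cpl}
\end{equation}
In each case $f$ increases with $z$ up to the crossing redshift $z_c<0.7$ and decreases afterwards, while $W$ increases with $z$. Dropping the positive contribution of $z_c<z<0.7$ to Eq.~(\ref{A}) gives
\begin{equation}
\A(0.9)\ge3\Bigl\{W(0.7)\bigl[f(0.7)-f(0.9)\bigr]-W(z_c)\bigl[f(z_c)-1\bigr]\Bigr\}.
\label{crude}
\end{equation}
Table~\ref{tab} shows that even this crude lower bound exceeds one in all four cases.

\begin{table}
\caption{Central values for DESI DR2 + CMB + supernovae. The first three rows are from Ref.~\cite{desi} and the last is from Table II of Ref.~\cite{status}. The columns from $z_c$ onwards follow by substitution in Eqs.~(\ref{cpl}) and (\ref{crude}).}
\label{tab}
\begin{center}
\small
\begin{tabular}{lccccccccccc}
\hline\hline
Supernovae & $\omm$ & $w_0$ & $w_a$ & $z_c$ & $f(z_c)$ & $f(0.7)$ & $f(0.9)$ & $W(z_c)$ & $W(0.7)$ & $h(0.9)$ & $\A(0.9)$\\
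\hline
Pantheon+ & 0.3114 & $-0.838$ & $-0.62$ & 0.354 & 1.0724 & 1.0375 & 0.9991 & 12.4 & 79.2 & 1.09 & $>6$\\
Union3 & 0.3275 & $-0.667$ & $-1.09$ & 0.440 & 1.1866 & 1.1519 & 1.0956 & 20.0 & 76.8 & 1.06 & $>1.7$\\
DESY5 & 0.3191 & $-0.752$ & $-0.86$ & 0.405 & 1.1268 & 1.0921 & 1.0446 & 16.6 & 78.0 & 1.07 & $>4.5$\\
DES-Dovekie & 0.314 & $-0.804$ & $-0.72$ & 0.374 & 1.0925 & 1.0568 & 1.0143 & 14.0 & 78.8 & 1.08 & $>6$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

It remains to exclude $P<0$ at $z=0.9$. All four histories are phantom for $z\ge0.9$, and they have $h(0.9)>1$. In this range $\Omega_m>2/3$, so
\begin{equation}
\frac{d\ln(|w|\Omega_\phi)}{d\ln(1+z)}=\frac{|w_a|}{(1+z)|w|}+3w\Omega_m<0 ,
\end{equation}
and $h$ stays above one at higher redshift. Since $1.9\sqrt3<3.3$, Lemma 2 applied to $0.9\le z\le2.3$ gives $P(0.9)\ge0$ for every stable solution. The sum rule (\ref{sum}) then forces $V(\phi_0)\le\rho_0[1-\A(0.9)]<0$.

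\medskip\noindent
{\bf Result 4.} {\it No stable solution of the model (\ref{action}) with $V(\phi_0)\ge0$ reproduces any of the histories of Table~\ref{tab} on $0\le z\le2.3$, whatever the coupling, the shape of the potential and the initial conditions.}
\medskip

This redshift range lies within that covered by DESI. Result 3 shows the size of the mismatch. With $z_*=0.7$ all four histories have $f_*=1$, so a galileon on the positive branch that follows one of them up to $z=0.7$ must keep $f>0.995$ at all higher redshifts. The fits themselves fall to $f\simeq0.64$--$0.70$ at $z=2.33$.

Result 4 concerns the central curves and is not a statistical exclusion of the model. The pair $(w_0,w_a)$ is a compression of the data \cite{status}, and histories that obey (\ref{main}) may still fit the data acceptably. We have not carried out a likelihood analysis.

The sum rule also shows which changes to the model can help. For the Lagrangian $K(\phi,X)-g(\phi)X\Box\phi$, with $X=-(\nabla\phi)^2/2$ and $P=g\dot\phi^3$, the background equations \cite{kgb} give
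\begin{equation}
\rho=2XK_{,X}-K+3HP-\tfrac12g_{,\phi}\dot\phi^4,\qquad
\dot P=9HP+3K_{,X}\dot\phi^2-2g_{,\phi}\dot\phi^4-3\sigma .
\end{equation}
The same integration yields $\A\le1$ wherever $P\ge0$, provided that $K_{,X}\ge0$ and $g_{,\phi}\le0$ along the solution and $2XK_{,X}-K\ge0$ today. A model of this kind that follows the DESI curves must give up one of these conditions. The models of Refs.~\cite{tsujikawa,wolf,pono} do so through a negative kinetic term.

\section{Conclusions}
\label{conc}
We have treated the light mass galileon for all non-negative potentials at once. On the positive branch, a history of thawing type can be produced by a stable solution if and only if $\A(z)<1$. The model can cross $w=-1$, but the weight $(1+z)^8$ in $\A$ allows a sustained phantom phase only if it is recent or very weak. The resulting lower bound on the past dark energy density, and hence on $Om$, is optimal up to a term of order $\Delta^2$. The central DESI DR2 histories violate both bounds, and stability rules out the other branch for them.

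For convex potentials we have proved that a thawing field has $w>-1$ at any coupling strength. Under the conditions (\ref{light}) it also has $S_3<1$ and a decreasing $Om$, as was seen numerically for five potentials in Ref.~\cite{ms}.

Our converse statement applies to a finite, though arbitrarily long, range of redshift. It uses a large coupling and a potential adapted to the history, and we make no claim that such potentials are natural. Stability here means the absence of ghost and gradient instabilities in linear perturbations. A reconstruction of $\A(z)$ with error bars would test all non-negative potentials together, and is the natural next step.

\end{document}
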